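\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathscr S}
\newcommand{\tP}{\widetilde P}
\newcommand{\tR}{\widetilde R}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Levinson's theorem for inverse-square tails]{Levinson's theorem for potentials with an arbitrary inverse-square tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
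\subjclass[2020]{35P25, 47A40, 81U05}
\keywords{Schr\"odinger operators, critical decay, zero resonance, spectral shift function, Levinson's theorem}

\begin{abstract}
We determine the low-energy behaviour of the scattering phase of $-\Delta+v$ on $\R^n$, $n\ge2$, for all bounded potentials $v=q(\theta)r^{-2}+o(r^{-2})$. It follows that the Levinson theorem of Jia, Nicoleau and Wang holds with the optimal decay exponent $\rho_0>n$ in place of $\rho_0>\max\{6,n+2\}$. No Hardy condition is needed: when there are infinitely many bound states, they are counted with a universal weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Levinson's theorem recovers the number of bound states of a Schr\"odinger operator from the variation of its scattering phase. Potentials decaying like $|x|^{-2}$, such as dipole potentials, are a borderline case. Zero resonances then occur in every dimension and carry fractional weights, and a sufficiently attractive tail creates infinitely many bound states. Jia, Nicoleau and Wang \cite{JNW} proved a Levinson theorem for such potentials when the tail satisfies a strict Hardy inequality and the remainder decays quickly. We remove the first condition and make the second optimal.

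Let $P,P_0$ be bounded below, with $e^{-sP}-e^{-sP_0}$ of trace class for all $s>0$. With the sign convention of \cite{JNW}, the spectral shift function $\xi$ vanishes near $-\infty$ and satisfies
\begin{equation}\label{ssf}
\Tr\,(f(P)-f(P_0))=-\int f'(\lambda)\xi(\lambda)\,d\lambda
\end{equation}
for $f\in C_0^\infty(\R)$ and for $f(\lambda)=e^{-s\lambda}$.

We consider $P=-\Delta+v$ on $L^2(\R^n)$, $n\ge2$, and write $x=r\theta$. The functions $v\in L^\infty(\R^n)$ and $q\in L^\infty(\Sp)$ are real, and
\begin{equation}\label{H}
r^2v(r\theta)\to q(\theta)\quad\text{uniformly as } r\to\infty .
\end{equation}
Put $A_0=-\Delta_{\Sp}+(n-2)^2/4$ and $A=A_0+q$. Let $p\ge0$ be the number of nonpositive eigenvalues of $A$. We write the eigenvalues of $A$ as $\nu_j^2$, with $\nu_j=i\mu_j$, $\mu_j\ge0$, for $j\le p$, and $\nu_j>0$ for $j>p$. Set
\[
\sigma_\infty=\{\nu_j:j>p\},\qquad \sigma_1=\sigma_\infty\cap(0,1].
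\]
The Hardy condition of \cite{JNW} is $A>0$, that is, $p=0$.

The model operator of \cite{JNW} is
\begin{equation}\label{model}
P_0=\zeta_1(-\Delta)\zeta_1+\zeta_2(-\Delta+qr^{-2})\zeta_2
=-\Delta+\zeta_2^2qr^{-2}+|\nabla\zeta_1|^2+|\nabla\zeta_2|^2,
\end{equation}
where $\zeta_1,\zeta_2$ are smooth, $\zeta_1^2+\zeta_2^2=1$, and $\zeta_1$ has compact support and equals $1$ near $0$. Suppose that $v$ and $q$ are smooth and
\begin{equation}\label{symbol}
|\partial^\alpha(v-qr^{-2})|\le C_\alpha r^{-\rho_0-|\alpha|}\quad(r\ge1),\qquad \rho_0>n .
\end{equation}
By results of Robert \cite{Ro1,Ro2}, in the form used in \cite[\S\S1, 5]{JNW}, $\xi$ is then smooth on $(0,\infty)$, and as $\lambda,R\to\infty$
\begin{equation}\label{robert}
\xi'(\lambda)\sim\sum_{j\ge1}c_j\lambda^{\frac n2-j-1},\qquad
\Tr\,\bigl(f(P/R)-f(P_0/R)\bigr)\sim\sum_{j\ge1}\beta_jR^{\frac n2-j}.
\end{equation}
Here $f\in C_0^\infty(\R)$ equals $1$ near $0$. These high-energy results need no sign condition on the potentials. We put $\beta_{n/2}=0$ for odd $n$.

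The \emph{order} of a solution $u\in H^2_{\rm loc}$ of $Pu=0$ is
\[
\nu(u)=\sup\{\gamma:\jb x^{\gamma-1}u\in L^2\}.
\]
Let $\Z$ be the space of solutions of positive order, and $\Z_\nu$ that of solutions of order at least $\nu$. By Lemma \ref{dich}, $\dim\Z<\infty$ and finite positive orders belong to $\sigma_\infty$. Put $m_\nu=\dim\bigl(\Z_\nu/\{u:\nu(u)>\nu\}\bigr)$ for $\nu<1$, and $m_1=\dim(\Z_1/\ker_{L^2}P)$. In the setting of \cite{JNW} these are the multiplicities of the $\nu$-resonances. With $\N_0=\dim\ker_{L^2}P$, set
\[
J(P)=\N_0+\sum_{\nu\in\sigma_1}\nu m_\nu .
\]

Let $E_j$ be the negative eigenvalues of $P$, repeated according to multiplicity, and $\N_-\le\infty$ their number. As a substitute for $\N_-$ we use
\begin{equation}\label{count}
\N(\lambda)=\N(\lambda;P)=\sum_{E_j\le-\lambda^2}w\Bigl(\log\frac{|E_j|}{\lambda}\Bigr),
\qquad w(s)=\frac12+\frac1\pi\arctan\frac s\pi .
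\end{equation}
If $\N_-<\infty$, then $\N(\lambda)\to\N_-$ as $\lambda\downarrow0$. Our first result is the following.

\begin{theorem}\label{thA}
Let $n\ge2$, and let $v$ be smooth and satisfy \eqref{symbol} with $\rho_0>n$. Let $\xi$ be the spectral shift function of $P$ and the operator \eqref{model}, and put
$\xi'_{\rm reg}(s)=\xi'(s)-\sum_{1\le j<n/2}c_js^{\frac n2-j-1}$.

\textup{(a)} If $A\ge0$, then $\N_-<\infty$ and
\[
\lim_{\lambda\downarrow0}\int_\lambda^\infty\xi'_{\rm reg}(s)\,ds
=-\Bigl(\N_-+\N_0+\sum_{\nu\in\sigma_1}\nu m_\nu\Bigr)+\beta_{n/2}.
\]

\textup{(b)} For arbitrary $q$,
\[
\lim_{\lambda\downarrow0}\Bigl(\int_\lambda^\infty\xi'_{\rm reg}(s)\,ds+\N(\lambda;P)-\N(\lambda;P_0)\Bigr)
=-J(P)+J(P_0)+\beta_{n/2}.
\]
\end{theorem}

Theorem 1.1 of \cite{JNW} is part (a) for $A>0$ and $\rho_0>\max\{6,n+2\}$. (Its arXiv version prints the exponent $[n/2]-j-1$, but the proof gives $n/2-j-1$.)

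For $\rho_0\le n$ the function $\xi$ need not exist. The formula nevertheless survives under \eqref{H} alone, without smoothness and without a model operator. Let $G(z)=(-\Delta-z)^{-1}$ and define the regularized phase
\[
\eta(\lambda)=-\frac1\pi\arg D(\lambda+i0),\qquad
D(z)={\det}_n\bigl(1+\jb x\,v\,G(z)\jb x^{-1}\bigr).
\]
In Section 2 we check that $D(z)\to1$ at infinity. The argument is normalized to vanish there, so $\eta(+\infty)=0$. For $n\ge3$ put $\bar q=0$ and $\ell=0$. For $n=2$ let $\bar q$ be the mean of $q$, and let $\ell(\lambda)$ be the integral of $v/4\pi$ over the disc $|x|<2e^{-\gamma_E}\lambda^{-1/2}$, where $\gamma_E$ is Euler's constant. The tail contributes the number
\[
\alpha(q)=\frac1{2\pi}\int_0^\infty\Bigl(\log\bigl|{\det}_n\bigl(1+q(A_0+\mu^2)^{-1}\bigr)\bigr|+\frac{\bar q}{\mu^2}\Bigr)d\mu .
\]
Finally, let $w_L$ equal $w$ on $[-L,L]$, $1$ on $(L,\infty)$ and $0$ on $(-\infty,-L)$, and put $\N_L(\lambda)=\sum_jw_L(\log(|E_j|/\lambda))$.

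\begin{theorem}\label{thB}
Let $n\ge2$ and assume only \eqref{H}. For every $L\ge1$,
\begin{equation}\label{main}
\limsup_{\lambda\downarrow0}\bigl|\eta(\lambda)-\ell(\lambda)-\N_L(\lambda)-J(P)+\alpha(q)\bigr|\le\frac{8p}{L}.
\end{equation}
If $\N_-<\infty$, or if $v=qr^{-2}+O(r^{-\rho_0})$ for some $\rho_0>2$, then
\begin{equation}\label{main2}
\lim_{\lambda\downarrow0}\bigl(\eta(\lambda)-\ell(\lambda)-\N(\lambda)\bigr)=\N_0+\sum_{\nu\in\sigma_1}\nu m_\nu-\alpha(q).
\end{equation}
\end{theorem}

Theorem \ref{pairs} is the corresponding statement for the spectral shift function of two non-smooth potentials. Proposition \ref{sharp} shows that the hypotheses are sharp. In particular, $\xi(0+)$ can fail to exist when $r^2v-q$ is merely small, and \eqref{main2} does not follow from \eqref{H} alone.

For $q=0$ and non-radial potentials, Levinson's theorem goes back to Newton \cite{Ne}, Guillop\'e \cite{Gu} and Boll\'e \emph{et al.} \cite{BGD}. Recent proofs by index theory and spectral flow \cite{ANRR,Al,ACLR} also concern $q=0$. For example, \cite{Al} assumes $v=O(r^{-\rho})$ with $\rho>11,\,5,\,12$ for $n=2,3,4$ and $\rho>(3n+4)/2$ for $n\ge5$. Bouclet \cite{Bo} obtained a Levinson formula for a regularized phase in $\R^3$. Beyond the Hardy threshold, Skibsted and Wang \cite{SW} found the oscillating asymptotics of each phase shift of a radial potential, up to two constants. They left aside the interaction between channels that arises for non-radial potentials. Inoue and Richard \cite{IR} proved index theorems for solvable half-line operators with infinitely many eigenvalues. We know of no earlier exact formula for non-radial potentials in this regime.

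The proof in \cite{JNW} expands the resolvent at zero, which consumes decay. We rescale instead, so that the energy is $1$ and the operator approaches $-\Delta+qr^{-2}$. This point of view is familiar in conic geometry \cite{GHS,Sh}. A finite rank perturbation removes the zero-energy states, whose contribution is then a finite determinant. What remains converges along subsequences to a self-adjoint operator on the cone. The limit depends on the subsequence, but its phase is determined by its eigenvalues in a way that does not, and this produces the weight $w$.

Section 2 expresses $\xi$ through $\eta$. Section 3 contains the uniform resolvent estimates. The scaling limit of the trace function is computed in Section 4, and the theorems are proved in Section 5.

\medskip
\noindent{\bf Notation.} $B_R$ is the ball of radius $R$ about $0$. We fix a real radial $\chi\in C_0^\infty(B_2)$ equal to $1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$. The pairing $\jb{f,g}=\int fg$ is bilinear. $\Sc_k$ is the Schatten class, with norm $\|\cdot\|_k$. We put $R(z)=(P-z)^{-1}$ and $\kappa=\sqrt{-z}$, and use principal branches for functions of $-z$. The weighted spaces are
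\[
\X_a=\{u:r^{a-1}u\in L^2\},\qquad \X_a^*=\{g:r^{1-a}g\in L^2\}.
\]
For $0<a\le1$ one has $H^1\subset\X_a$ and $\X_a^*\subset H^{-1}$. With $t=\log r$, the \emph{profile} of $u$ is $\psi(t,\theta)=r^{(n-2)/2}u$, so that
\[
\|u\|_{\X_a}=\|e^{at}\psi\|_{L^2(\R\times\Sp)},\qquad
r^{(n+2)/2}Pu=(-\partial_t^2+A_0+r^2v)\psi .
\]
The components of $\psi$ along real eigenfunctions of $A$ are called \emph{channels}. $\Lc$ is the differential expression $-\Delta+qr^{-2}$ on $\R^n\setminus\{0\}$. Formulas for Bessel functions are taken from \cite[Ch.~10]{NIST}.

\section{A representation formula}

We use the limiting absorption principle in the following form \cite{Ag,Ya}. For $s>1/2$, the operator $\jb x^{-s}G(z)\jb x^{-s}$ is compact and norm continuous on $\overline{\C}_+\setminus\{0\}$. If $\jb x^sf\in L^2$ and $\lambda>0$, then $u=G(\lambda+i0)f$ is \emph{outgoing}:
\[
R^{-1}\int_{1<r<R}|\partial_ru-i\sqrt\lambda\,u|^2\,dx\to0\quad(R\to\infty).
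\]
If $v=O(\jb x^{-2})$ is real, then $1+\jb xvG(\lambda+i0)\jb x^{-1}$ is invertible for $\lambda>0$, and the positive spectrum of $P$ is absolutely continuous.

Let $\pi_0$ be the projection onto constants in $L^2(\Sp)$ if $n=2$, and $\pi_0=0$ if $n\ge3$. Then $A_*=A_0+\pi_0\ge1/4$. Let $G_*(z)$ be the resolvent of the Friedrichs realization $H_*$ of $-\Delta+\pi_0r^{-2}$. Thus $G_*=G$ for $n\ge3$. Put $\epsilon=1/(5n)$ and $\vartheta(z)=\pi-|\arg(-z)|$.

\begin{lemma}\label{free}
Let $|a|,|b|\le\epsilon$ and $z\notin[0,\infty)$. As operators from $\X_b^*$ to $\X_a$,
\begin{align}
\|G_*(z)\|_n&\le C|z|^{-(a+b)/2}\quad\text{if }a+b>0,\label{G1}\\
\|G_*(z)^2\|_n&\le C|z|^{-1-(a+b)/2}\,\vartheta(z)^{\epsilon-1}.\label{G2}
\end{align}
The operator in \eqref{G1} extends continuously in $\Sc_n$ to $\overline\C_+\setminus\{0\}$. Moreover $G_*(z):L^2\to\X_a$ and $G_*(z):\X_b^*\to L^2$ belong to $\Sc_{2n}$.
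\end{lemma}

\begin{proof}
We use the Mellin representation of the Hankel transform, as in \cite{BDG}. By homogeneity let $|z|=1$. Fix an eigenfunction of $A_*$ with eigenvalue $\nu^2$, and identify the corresponding subspace with $L^2(\R,dt)$ by $u\mapsto r^{n/2}u$. The transform with kernel $e^{t+y}J_\nu(e^{t+y})$ turns $H_*$ into multiplication by $e^{2y}$. Hence
\[
r^{a-1}G_*^jr^{b-1}=C_ag_jC_b,\qquad g_j(y)=e^{(2-a-b)y}(e^{2y}-z)^{-j},
\]
where $C_a$ has kernel $e^{a(t+y)}J_\nu(e^{t+y})$. Up to a reflection, $C_a$ is the Fourier multiplier
\[
\int_0^\infty x^{a-1+i\sigma}J_\nu(x)\,dx
=2^{a-1+i\sigma}\frac{\Gamma(\frac{\nu+a+i\sigma}2)}{\Gamma(\frac{\nu+2-a-i\sigma}2)}
=O\bigl((\nu+|\sigma|)^{a-1}\bigr),
\]
uniformly in $\nu\ge1/2$. With $\beta=1-(a+b-i\sigma)/2$, Euler's beta integral gives
\[
\widehat g_1(\sigma)=\frac{\pi(-z)^{\beta-1}}{2\sin\pi\beta}\quad(a+b>0),\qquad
\widehat g_2(\sigma)=\frac{\pi(1-\beta)(-z)^{\beta-2}}{2\sin\pi\beta}.
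\]
Thus $|\widehat g_1|\le C$ and
$|\widehat g_2|\le C(1+|\sigma|)e^{-\vartheta|\sigma|/2}\le C\vartheta^{\epsilon-1}(1+|\sigma|)^\epsilon$.
In Fourier variables, the kernel of $C_ag_jC_b$ is therefore bounded by
\[
C\vartheta^{(j-1)(\epsilon-1)}(\nu+|\sigma|)^{2\epsilon-1}(\nu+|\sigma'|)^{2\epsilon-1}.
\]
Its Hilbert--Schmidt norm is at most $C\vartheta^{(j-1)(\epsilon-1)}\nu^{4\epsilon-1}$. Since $n(1-4\epsilon)>n-1$, the $n$-th powers are summable over the eigenvalues of $A_*$. This proves \eqref{G1} and \eqref{G2}.

Continuity up to the boundary follows because $\partial_zG_*=G_*^2$ and $\vartheta^{\epsilon-1}$ is integrable. The last assertion follows from \eqref{G2} with $a=b$, $z=-1$, and the resolvent equation.
\end{proof}

Taking $a=b=\epsilon$, we see that $\jb x^{-1}G(z)\jb x^{-1}$ is continuous in $\Sc_n$ on $\overline\C_+\setminus\{0\}$ and tends to $0$ at infinity. For $n=2$ the lemma does not cover the radial subspace. There the same conclusion follows from the kernel bound $|I_0(\kappa r_<)K_0(\kappa r_>)|\le C|\kappa|^{-1}(rr')^{-1/2}$.

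Hence $\eta$ is well defined and continuous for every real $v=O(\jb x^{-2})$. For fixed $\lambda$, it is also continuous under bounded pointwise convergence of $\jb x^2v$, because $D$ then converges uniformly on $\lambda+i[0,\infty)$.

On the negative axis $D$ is real, and its zeros are the $E_j$. So if $-\lambda'<0$ is not an eigenvalue,
\begin{equation}\label{rep}
\eta(\lambda)=\#\{j:E_j<-\lambda'\}+\frac1\pi\im\int_{-\lambda'}^{\lambda}\tau(z)\,dz ,
\end{equation}
where the path lies in the upper half-plane and
\[
\tau(z)=-\partial_z\log D(z)=\Tr\Bigl[R(z)-\sum_{l=0}^{n-1}(-1)^lG(z)(vG(z))^l\Bigr].
\]

We next compare $\xi$ with $\eta$. For $P_0=-\Delta$ and rapidly decaying potentials, identities of this kind are classical \cite{Gu,Ya}. We write $V\in\ell^1(L^2)$ if the $L^2$ norms of $V$ over the unit lattice cubes are summable. This holds if $V=O(\jb x^{-\rho_0})$ with $\rho_0>n$.

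\begin{prop}\label{xieta}
Let $v,v_0=O(\jb x^{-2})$ be real, with $V=v-v_0\in\ell^1(L^2)$. Let $\eta,\eta_0$ be the phases of $P=-\Delta+v$ and $P_0=-\Delta+v_0$. Then $\xi$ has a continuous representative on $(0,\infty)$, and
\[
\xi(\lambda)=\eta(\lambda)-\eta_0(\lambda)-b(\lambda),
\]
where $b(\lambda)=\frac1{4\pi}\int V$ if $n=2$, and $b(\lambda)=O(\lambda^{1/4})$ as $\lambda\downarrow0$ if $n\ge3$.
\end{prop}

\begin{proof}
Let $v_s=v_0+sV$ and $P_s=-\Delta+v_s$, with resolvent $R_s$ and spectral measure $\mathsf E_s$. Write $V=V_1V_2$ with $V_2=|V|^{1/2}$. For $y>0$ the operators $Ve^{-yP_s}$ are of trace class \cite[Theorem B.9.2]{Si}, and Duhamel's formula gives
$\Tr(e^{-yP}-e^{-yP_0})=-y\int_0^1\Tr(Ve^{-yP_s})\,ds$.
Uniqueness of the Laplace transform yields the Birman--Solomyak formula \cite{BS}
\begin{equation}\label{BSf}
\xi(\lambda)\,d\lambda=-\int_0^1\Tr\bigl(V_1\mathsf E_s(d\lambda)V_2\bigr)ds .
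\end{equation}
On the other hand, the determinant of $P_s$ satisfies $\partial_s\log D=\Tr(V_1Y_sV_2)$, where
\[
Y_s=(-1)^{n-1}R_s(v_sG)^{n-1}=R_s-\sum_{l=0}^{n-2}(-1)^lG(v_sG)^l .
\]
The first expression shows that $V_1Y_sV_2$ is a product of $n$ factors in $\Sc_n$, continuous in $(s,z)$ up to the positive axis. Hence
\begin{equation}\label{etadiff}
\eta(\lambda)-\eta_0(\lambda)=-\frac1\pi\int_0^1\Tr\bigl(V_1\im Y_s(\lambda+i0)V_2\bigr)ds .
\end{equation}
We have $\pi^{-1}\im G(\lambda+i0)=\Psi_0\Psi_0^*$, where for $\varphi\in L^2(\Sp)$
\[
\Psi_0\varphi(x)=2^{-1/2}(2\pi)^{-n/2}\lambda^{(n-2)/4}\int_{\Sp}e^{i\sqrt\lambda\,x\cdot\omega}\varphi(\omega)\,d\omega .
\]
Put $\Psi_j=(G(\lambda+i0)v_s)^j\Psi_0$. Telescoping gives $\pi^{-1}\im[G(v_sG)^l]=\sum_{j+k=l}\Psi_j\Psi_k^*$. Provided that the $V_2\Psi_j$ are Hilbert--Schmidt, locally uniformly in $\lambda$, formulas \eqref{BSf} and \eqref{etadiff} give the asserted identity with
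\[
b(\lambda)=\sum_{j+k\le n-2}(-1)^{j+k}\int_0^1\Tr(V_1\Psi_j\Psi_k^*V_2)\,ds .
\]
For $n=2$ only $\Psi_0$ occurs, and $b=\frac1{4\pi}\int V$.

Let $n\ge3$. We claim that
\begin{equation}\label{born}
|\Psi_j\varphi(x)|\le C_j\lambda^{(n-2)/4}\bigl(1+(\sqrt\lambda\,r)^{-1/4}\bigr)\|\varphi\|,
\end{equation}
with $C_j$ depending on $v_s$ only through $\sup r^2|v_s|$. By scaling let $\lambda=1$. The operator $\Psi_0$ satisfies \eqref{born} and is bounded into $\X_a$ for all $0<a\le\epsilon$. By \eqref{G1} and induction, every $\Psi_j$ is bounded into these spaces. The kernel of $G(1+i0)$ is $O(|x-y|^{2-n})$ for $|x-y|<1$ and $O(|x-y|^{(1-n)/2})$ elsewhere. The induction step for \eqref{born} thus follows from
\begin{gather*}
\int_{|x-y|<1}|x-y|^{2-n}|y|^{-2}(1+|y|^{-1/4})\,dy\le C(1+|x|^{-1/4}),\\
\int_{|x-y|>1}|x-y|^{1-n}|y|^{-2-2\epsilon}\,dy\le C,
\end{gather*}
the second bound being used with the Cauchy--Schwarz inequality.

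By \eqref{born}, $V_2\Psi_j$ is Hilbert--Schmidt, and $\|V_2\Psi_j\|_2^2\le C\lambda^{n/2-5/4}$ for $\lambda\le1$. This gives the bound on $b$. Finally, $\Psi_j$ is norm continuous in $\lambda$ as a map into $\X_\epsilon$. By \eqref{born} and interior elliptic estimates, so is the functional $\varphi\mapsto\Psi_j\varphi(x)$ for each $x\ne0$. Dominated convergence shows that $b$ is continuous.
\end{proof}

\section{Resolvent estimates near the threshold}

In this section and the next we assume only \eqref{H}. Let $\gamma>0$, $\gamma\notin\sigma_\infty$. Then $|(\sigma+i\gamma)^2+\nu_j^2|\ge c(1+\sigma^2)$ for all $j$ and all real $\sigma$. Taking the Fourier transform in $t$ and absorbing $r^2v-q$, we obtain the usual estimate on a cylinder (cf.\ \cite{LM}):
\begin{equation}\label{cyl}
\|e^{\gamma t}\psi\|_{L^2}\le C\bigl\|e^{\gamma t}(-\partial_t^2+A_0+r^2v)\psi\bigr\|_{H^{-1}(\R;L^2(\Sp))}.
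\end{equation}
It holds for $\psi\in H^2$ with compact support in $t\ge t_\gamma$, where $t_\gamma$ is large. The next lemma is a version of L.~Simon's three-annulus argument \cite{SiL}.

\begin{lemma}\label{dich}
Let $\gamma>0$, $\gamma\notin\sigma_\infty$. There are $T$ and $k_0$ such that, for each solution of $Pu=0$, the numbers $N_k=\|e^{\gamma t}\psi\|_{L^2(kT<t<(k+1)T)}$ satisfy one of the following:
\begin{itemize}
\item[(D)] $N_k\le\frac12N_{k-1}$ for all $k\ge k_0$, and then $\nu(u)>\gamma$;
\item[(G)] $N_{k+1}\ge2N_k>0$ for all $k$ from some $k_1$ on, and then $\nu(u)<\gamma$.
\end{itemize}
If all nonzero elements of a finite-dimensional space satisfy \textup{(G)}, one $k_1$ serves for all of them. Moreover $\dim\Z<\infty$, and $\nu(u)\in\sigma_\infty\cup\{\infty\}$ for $u\in\Z$.
\end{lemma}

\begin{proof}
Let $\zeta(t)$ equal $1$ on the $k$-th interval and be supported in the union of that interval and its two neighbours, with $\zeta',\zeta''=O(1/T)$. Apply \eqref{cyl} to $\zeta\psi$. Since $[\partial_t^2,\zeta]\psi=2(\zeta'\psi)'-\zeta''\psi$, we get $N_k\le CT^{-1}(N_{k-1}+N_{k+1})$. So for large $T$ and $k\ge k_0$,
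\[
N_k\le\tfrac12\max(N_{k-1},N_{k+1}).
\]
If $N_k>\frac12N_{k-1}$ for one $k\ge k_0$, then $N_{k+1}\ge2N_k>0$, and this persists for all larger $k$. The strict inequality is an open condition on $u$, so compactness of the unit sphere gives a uniform $k_1$.

In particular no solution has order $\gamma$. Taking $\gamma<\min\sigma_\infty$, we see that every $u\in\Z$ satisfies (D). Hence, for some $R_0$, restriction to $B_{R_0}$ is injective on $\Z$ and $\|u\|_{L^2(B_{2R_0})}\le C\|u\|_{L^2(B_{R_0})}$. Elliptic regularity and Rellich's theorem give $\dim\Z<\infty$.
\end{proof}

Let $U_hu=h^{-n/2}u(\cdot/h)$, and for an operator $Y$ put $Y^h=h^{-2}U_hYU_h^{-1}$. Then $P^h=-\Delta+v^h$, where $|v^h|\le Cr^{-2}$ and $r^2v^h\to q$ uniformly away from the origin as $h\to0$. From now on $h$ runs through a sequence tending to $0$, and we pass to subsequences without changing notation.

\begin{lemma}\label{basis}
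Along a subsequence, $U_h\Z$ has real bases $(u_i^h)$ which converge in $H^1_{\rm loc}(\R^n\setminus\{0\})$ and consist of the following elements.

\textup{(a)} For each $\nu\in\sigma_1\setminus\{1\}$, there are $m_\nu$ elements converging in $L^2(B_2)$ to functions $\phi_i$ with profiles $e^{-\nu t}\varphi_i(\theta)$, where $A\varphi_i=\nu^2\varphi_i$. The $\varphi_i$ are nonzero and mutually orthogonal.

\textup{(b)} There are $\N_0+m_1$ elements which are orthonormal in $L^2(B_1)$ and tend to $0$ in $H^1_{\rm loc}(\R^n\setminus\{0\})$.
\end{lemma}

\begin{proof}
Write $\Z=\Z_1\oplus\bigoplus_{\nu<1}\mathcal Y_\nu$, where $\mathcal Y_\nu$ is spanned by $m_\nu$ real functions and its nonzero elements have order $\nu$. In the image of each summand under $U_h$ take a real basis, orthonormal in $L^2(B_1)$. Let $\psi^h$ be the profile of a basis element $u^h$, and put $\nu=1$ in the case of $\Z_1$.

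For $0<\gamma<\nu$, $\gamma\notin\sigma_\infty$, alternative (D) gives for small $h$
\[
\int_0^\infty e^{2\gamma t}\|\psi^h(t)\|^2dt\le C\int_{-2T}^0e^{2\gamma t}\|\psi^h(t)\|^2dt\le C_\gamma .
\]
By elliptic estimates a subsequence converges in $H^1_{\rm loc}(\R^n\setminus\{0\})$. The limiting profile solves $\psi''=A\psi$, and by the last bound it contains only exponentials $e^{-\nu_jt}$ with $\nu_j\ge\nu$. The limit lies in $L^2(B_1)$, so only $\nu_j<1$ can occur. This proves (b).

If $\nu<1$, choose $\gamma'\in(\nu,1)$ with $(\nu,\gamma']\cap\sigma_\infty=\emptyset$. For this weight (G) holds uniformly on $\mathcal Y_\nu$, and $N_{k_1}$ is a norm on that space. Therefore
\[
\int_{-\infty}^0e^{2\gamma't}\|\psi^h(t)\|^2dt\le C\int_{-2T}^0e^{2\gamma't}\|\psi^h(t)\|^2dt\le C .
\]
This excludes $\nu_j>\nu$ from the limit. It also gives $\|u^h\|_{L^2(B_\varrho)}\le C\varrho^{1-\gamma'}$ for $\varrho\le1$, so the convergence holds in $L^2(B_2)$ and preserves orthonormality. This proves (a).
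\end{proof}

Let $F$ be the orthogonal projection of $L^2$ onto the finite-dimensional space $\mathbf 1_{B_{R_0}}\Z$. It is defined on $L^2_{\rm loc}$, and $Fu=\mathbf 1_{B_{R_0}}u$ for $u\in\Z$. Put
\[
\tP=P+F,\qquad \tR_h(z)=(\tP^h-z)^{-1}.
\]
Fix $\delta$ with $0<\delta<\min\sigma_\infty$ and $n\delta\le\epsilon$.

\begin{lemma}\label{apriori}
Let $0<\gamma\le\delta$. For small $h$, bounded $z$ and $u\in H^1$,
\[
\|\chi u\|_{\X_\gamma}\le C\bigl(\|r^{1-\delta}(\tP^h-z)u\|_{L^2(B_3)}+\|u\|_{L^2(B_3)}\bigr).
\]
\end{lemma}

\begin{proof}
We first show that $\tP u=0$ and $u\in\X_\gamma\cap H^1_{\rm loc}$ imply $u=0$. For $u'\in\Z$,
\[
\jb{u',Fu}=-\lim_{R\to\infty}\jb{\chi_Ru',Pu}=\lim_{R\to\infty}\jb{[\Delta,\chi_R]u',u}=0,
\]
because $\jb x^{-1}u$, $\jb x^{-1}u'$ and, by interior estimates, $\nabla u'$ are in $L^2$. Hence $Fu=0$. Then $u\in\Z$ and $\mathbf 1_{B_{R_0}}u=0$, so $u=0$.

Now let $u\in H^1$ have compact support. Apply \eqref{cyl} to $(1-\chi_R)u$ with $R$ large, and the local $H^{-1}\to H^1$ elliptic estimate in $B_{3R}$. This gives
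\[
\|u\|_{\X_\gamma}+\|u\|_{H^1(B_{2R})}\le C\|r^{1-\delta}\jb x^{\gamma+\delta}\tP u\|+C\|u\|_{L^2(B_{3R})}.
\]
The last term can be dropped. Otherwise, by elliptic estimates and Rellich's theorem, a normalized sequence would converge in $L^2_{\rm loc}$ to a nonzero solution of the kind just excluded. After scaling we obtain
\[
\|u\|_{\X_\gamma}\le C\|r^{1-\delta}(h^2+r^2)^{(\gamma+\delta)/2}\tP^hu\|.
\]
Apply this to $\chi u$, and bound $[\Delta,\chi]u$ by interior estimates.
\end{proof}

\begin{prop}\label{limitop}
Along a subsequence, $\tP^h$ converges in the strong resolvent sense to a self-adjoint operator $H=H^c\oplus H^+$. Here $H^+$ is the Friedrichs realization of $\Lc$ in the channels $j>p$, and $H^c$ is a self-adjoint realization of $\Lc$ in the channels $j\le p$ which commutes with complex conjugation.
\end{prop}

\begin{proof}
By Lemma \ref{apriori}, $\tR_h(\pm i):L^2\to\X_\delta$ is uniformly bounded. Let $g\in L^2$ and $u_h=\tR_h(\pm i)g$. These functions are bounded in $\X_\delta$, and in $H^2$ away from the origin. Commuting $1-\chi_R$ with $\tP^h$ gives $\|(1-\chi_R)u_h\|\le\|(1-\chi_R)g\|+C\|g\|/R$. So $(u_h)$ is precompact in $L^2$.

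By a diagonal argument $\tR_h(\pm i)$ converge strongly along a subsequence. The limit $u$ of $u_h$ solves $(\Lc\mp i)u=g$. The two limit operators are thus injective and adjoint to each other, so they have dense range. By the Trotter--Kato theorem \cite[Theorem VIII.22]{RS}, they are resolvents of a self-adjoint operator $H$. It acts as $\Lc$, commutes with conjugation, and $D(H)\subset\X_\delta$.

We recall the domains of the Bessel operators \cite{BDG}. For $\nu_j\ge1$ the maximal and Friedrichs domains coincide. For $0<\nu_j<1$ they differ by the multiples of the function with profile $\chi e^{-\nu_jt}$. That function is not in $\X_\delta$, whereas the Friedrichs domain is contained in $\X_\delta$. Hence $H\subset\Lc^c_{\max}\oplus H^+$, where $\Lc^c_{\max}$ is the maximal operator in the first $p$ channels. Taking adjoints gives $H\supset\Lc^c_{\min}\oplus H^+$, and the decomposition follows.
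\end{proof}

\begin{prop}\label{lap}
Let $\mathcal K\subset\overline\C_+\setminus\{0\}$ be compact and contain no negative eigenvalue of $H$. For small $h$ in the above subsequence,
\begin{equation}\label{unif}
\|\tR_h(z)\|_{\X_\delta^*\to\X_\delta}\le C,\qquad z\in\mathcal K\setminus(0,\infty).
\end{equation}
If $z_h\in\mathcal K\setminus(0,\infty)$, $z_h\to z$, and $g_h\to g$ in $\X_\delta^*$, then $\tR_h(z_h)g_h$ is precompact in $\X_\delta$. Each limit point solves $(\Lc-z)u=g$. It is outgoing if $z>0$, and lies in $L^2$ otherwise.
\end{prop}

\begin{proof}
Suppose that $u_h\in H^1$ is bounded in $\X_\delta$ and $(\tP^h-z_h)u_h=g_h$. By Lemma \ref{apriori}, $\chi u_h$ is bounded in $\X_{\delta/2}$. It is also bounded in $H^2$ away from $0$, so it is precompact in $\X_\delta$. Moreover
\[
(1-\chi)u_h=G(z_h)f_h,\qquad f_h=(1-\chi)(g_h-v^hu_h)+[\Delta,\chi]u_h,
\]
and $\jb x^{1-\delta}f_h$ is bounded in $L^2$. By the limiting absorption principle, $(u_h)$ is precompact in $\X_\delta$ and its limit points $u$ have the stated properties. If $z\notin(0,\infty)$, then $(u_h)$ is also bounded in $L^2$.

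It remains to show that $g=0$ forces $u=0$, since \eqref{unif} then follows by contradiction. If $z\notin(0,\infty)$, pass to the weak limit in
$u_h=\tR_h(i)(g_h+(z_h-i)u_h)$,
using that $\tR_h(i):\X_\delta^*\to L^2$ is uniformly bounded by duality. We get $Hu=zu$, so $u=0$.

If $z>0$, multiply the equation by $\overline{u}_h$, integrate over $B_R$ and take imaginary parts. In the limit, $\im\int_{r=R}\overline u\,\partial_ru=0$ for all $R$. Since $u$ is outgoing, this gives $R^{-1}\int_{1<r<R}|u|^2\to0$. Each channel of $u$ solves Bessel's equation, and no nonzero solution has this property. So $u=0$.
\end{proof}

\section{Scaling limit of the trace function}

We first describe the eigenvalues of $H$ by a secular determinant, as is done for cones in \cite{KLP} and for quantum graphs in \cite{KS}. Let $A^c=\diag(-\mu_j^2)_{j\le p}$. In these $p$ channels $\Lc$ is limit circle at $0$ and limit point at infinity. Hence $D(H^c)$ is given by a boundary condition
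\[
(\Xi_0')^T\psi-\Xi_0^T\psi'\to0\quad(t\to-\infty),
\]
where $\Xi_0$ is a real $p\times p$ solution of $\Xi_0''=A^c\Xi_0$. The matrices $M_0=\Xi_0(0)^T$ and $M_1=\Xi_0'(0)^T$ satisfy $M_0M_1^T=M_1M_0^T$ and $M_0M_0^T+M_1M_1^T>0$.

As $t\to-\infty$, the function $K_{i\mu_j}(e^t)$ and its derivatives are exponentially close to a real solution $y_j\neq0$ of $y_j''=-\mu_j^2y_j$ and its derivatives. It is nonconstant also when $\mu_j=0$. Put $y=\diag(y_j)$ and
\[
\Phi(s)=\det\bigl(M_1\,y(s/2)-M_0\,y'(s/2)\bigr),\qquad
\bar\mu=\frac1{2\pi}\sum_{j\le p}\mu_j ,
\]
with $\Phi=1$ if $p=0$. Then $-e^s$ is an eigenvalue of $H$ exactly when $\Phi(s)=0$.

\begin{lemma}\label{Phi}
The zeros $s_k$ of $\Phi$, counted with multiplicity, are real. For every bounded interval $I$,
\begin{equation}\label{zeros}
\bigl|\#\{k:s_k\in I\}-\bar\mu|I|\bigr|\le2p .
\end{equation}
Moreover $\Phi'(s)/\Phi(s)=\lim_{R\to\infty}\sum_{|s_k|<R}(s-s_k)^{-1}$, locally uniformly away from the zeros.
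\end{lemma}

\begin{proof}
The matrix $\mathcal U=(M_1+iM_0)^{-1}(M_1-iM_0)$ is unitary, and
\[
\Phi(s)=c\prod_{j\le p}(y_j+iy_j')(s/2)\cdot\det\bigl(1+\mathcal U\,\Theta(s/2)\bigr),\qquad
\Theta=\diag\frac{y_j-iy_j'}{y_j+iy_j'},
\]
with $c\ne0$. The function $-y_j'/y_j$ has the form $\mu_j\tan(\mu_jt+c')$ or $-1/(t+c')$ with $c'$ real, so it maps $\C_+$ into $\C_+$. Therefore $y_j+iy_j'\ne0$ and $\|\Theta\|<1$ in $\C_+$. Thus $\Phi$ has no zeros in $\C_+$, and by symmetry none in $\C_-$.

In $\C_+$ the function $\arg\det(1+\mathcal U\Theta)$ has a branch with values in $(-p\pi/2,p\pi/2)$. The increment of $\arg(y_j+iy_j')(s/2)$ along $I$ differs from $-\mu_j|I|/2$ by at most $\pi$. If the endpoints of $I$ are not zeros, the increment of $\arg\Phi$ along $I+i0$ is $-\pi\#\{s_k\in I\}$. This gives \eqref{zeros} for such intervals, and for all intervals by approximation.

Finally, $\Phi$ has exponential type and is polynomially bounded on $\R$. By the factorization theorem for the Cartwright class \cite[Lecture 17]{Le},
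$\Phi(s)=cs^me^{ias}\lim_{R\to\infty}\prod_{0<|s_k|<R}(1-s/s_k)$ with $a$ real. Since $\Phi$ is real on $\R$, $a=0$.
\end{proof}

Put $\B_l(W)=(-1)^lG_*(z)(WG_*(z))^l$ and $Q=q-\pi_0=A-A_*$, and define
\begin{align*}
\tau_*(z)&=\Tr\Bigl[R(z)-\sum_{l=0}^{n-1}\B_l(v-\pi_0r^{-2})\Bigr],\\
\alpha_*(q)&=\frac1{2\pi}\int_0^\infty\log\bigl|{\det}_n\bigl(1+Q(A_*+\mu^2)^{-1}\bigr)\bigr|\,d\mu .
\end{align*}
The proof below shows that both are well defined. For $n\ge3$ we have $\tau_*=\tau$ and $\alpha_*=\alpha$. The next theorem takes the place of the generalized residue of \cite{JNW}.

\begin{theorem}\label{limit}
Every sequence $h\to0$ has a subsequence along which
\[
h^2\tau_*(h^2z)\longrightarrow\frac{\alpha_*(q)-J(P)}{z}-\partial_z\log\Phi(\log(-z))
\]
locally uniformly on $\Omega=\C\setminus([0,\infty)\cup\sigma(H))$. The integrals of the two sides over the segment from $1+i$ to $1$ also converge.
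\end{theorem}

\begin{proof}
Take the subsequence of Lemma \ref{basis} and Proposition \ref{limitop}. Let $W=v+F-\pi_0r^{-2}$ and $S_h(z)=\tR_h(z)-\sum_{l<n}\B_l(W^h)$. Then
\begin{equation}\label{split}
\begin{split}
h^2\tau_*(h^2z)=\Tr S_h(z)&+\sum_{l=1}^{n-1}\Tr\bigl[\B_l(W^h)-\B_l(W^h-F^h)\bigr]\\
&+\Tr\bigl[(P^h-z)^{-1}-\tR_h(z)\bigr].
\end{split}
\end{equation}
Estimates in the lower half-plane will follow by conjugation.

\medskip\noindent{\bf Step 1: the first two terms.}
The operators $W^h:\X_a\to\X_{-a}^*$ are uniformly bounded. Together with their adjoints they converge strongly to $W^0=Qr^{-2}$. For $F^h$ this holds because $r^{1+a}F^hr^{1-a}=U_h(r^{1+a}Fr^{1-a})U_h^{-1}$ and $U_h^{-1}\to0$ weakly.

We have $\tR_h=G_*-\tR_hW^hG_*=G_*-G_*W^h\tR_h$. For $n\ge3$ this is the resolvent equation. For $n=2$ and $g\in L^2$, the function $u=G_*g$ lies in $H^1$, and $W^hu\in\X_\delta^*\subset H^{-1}$. The equation $(\tP^h-z)u=g+W^hu$ holds away from $0$, hence in $H^{-1}$, since a point has zero capacity. This proves the first identity, and the second is its transpose. Both extend to the weighted spaces by continuity. Iterating,
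\[
S_h=(-1)^nG_*\,(1-W^h\tR_h)\,(W^hG_*)^{n-1}\,W^h\,G_* .
\]
From right to left, the factors act as follows.
\begin{itemize}
\item $G_*:L^2\to\X_{-n\delta}$ is in $\Sc_{2n}$, and $W^h$ maps $\X_{-n\delta}$ to $\X^*_{n\delta}$.
\item $W^hG_*:\X^*_{k\delta}\to\X^*_{(k-1)\delta}$ is in $\Sc_n$ for $k=n,\dots,2$, by \eqref{G1}.
\item $W^h\tR_h:\X_\delta^*\to\X_{-\delta}^*$ is uniformly bounded, by \eqref{unif}.
\item $G_*:\X^*_{\pm\delta}\to L^2$ is in $\Sc_{2n}$.
\end{itemize}
So $S_h$ is locally bounded in $\Sc_1$ on $\Omega$. For nonreal $z$, $\tR_h$ converges weakly as an operator from $\X_\delta^*$ to $\X_\delta$, and the products on its two sides converge in Schatten norms. Hence
\[
S_h(z)\to S(z)=(H-z)^{-1}-\sum_{l<n}\B_l(W^0)\quad\text{in }\Sc_1 .
\]
By Vitali's theorem this holds locally uniformly on $\Omega$.

Joining the two outer factors by cyclicity and using \eqref{G2}, we get $|\Tr S_h(z)|\le C(\im z)^{\epsilon-1}$ on the segment from $1+i$ to $1$. So the integrals over this segment converge too.

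Each term of the sum in \eqref{split} is a sum of traces of cyclic products containing one factor $G_*^2$ and at least one factor $F^h$. By scaling, $F^h:\X_a\to\X^*_{-a-\delta}$ has trace norm $Ch^\delta$. Let $G_*^2$ act from $\X_0^*$ to $\X_{-l\delta}$, and lose $\delta$ in the weight at one factor $F^h$ and at each of the $l-1$ factors $G_*$. This bounds these terms by $Ch^\delta\vartheta(z)^{\epsilon-1}$ for $|z|$ in a compact subset of $(0,\infty)$. They therefore contribute nothing.

\medskip\noindent{\bf Step 2: the trace on the cone.}
We show that
\begin{equation}\label{conetrace}
\Tr S(z)=\frac{\alpha_*(q)}z-\partial_z\log\Phi(\log(-z)).
\end{equation}
By analyticity we may take $z=-\kappa^2<0$. Let $A'$ be obtained from $A$ by changing its first $p$ eigenvalues to $1$, and let $H'$ be the Friedrichs realization of $-\Delta+(A'-A_0)r^{-2}$. Identify $L^2(\R^n)$ with $L^2(\R\times\Sp)$ by $u\mapsto r^{n/2}u$, and put $\Lambda=-\partial_t^2+\kappa^2e^{2t}$. Then $(H'-z)^{-1}=e^t(\Lambda+A')^{-1}e^t$, and similarly for $G_*$. Hence
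\begin{gather*}
(H'-z)^{-1}-\sum_{l<n}\B_l(W^0)=e^tZ(\Lambda)e^t,\\
Z(\sigma)=(\sigma+A')^{-1}-\sum_{l<n}(-1)^l(\sigma+A_*)^{-1}\bigl(Q(\sigma+A_*)^{-1}\bigr)^l .
\end{gather*}
Since $A'-A$ has finite rank, $Z(\sigma)$ is of trace class on $L^2(\Sp)$, with $\|Z(\sigma)\|_1\le C(1+\sigma)^{-2}$ for $\sigma\ge0$. Its trace is $f'(\sigma)$, where
\[
f(\sigma)=\log\bigl|{\det}_n\bigl(1+Q(\sigma+A_*)^{-1}\bigr)\bigr|+\sum_{j\le p}\log\frac{\sigma+1}{|\sigma-\mu_j^2|}
\]
is smooth on $[0,\infty)$ and $O(1/\sigma)$ at infinity.

The Kontorovich--Lebedev transform diagonalizes $\Lambda$. The normalized generalized eigenfunction for the eigenvalue $\mu^2$ is $e_\mu(t)=\pi^{-1}(2\mu\sinh\pi\mu)^{1/2}K_{i\mu}(\kappa e^t)$. From $\int_0^\infty xK_{i\mu}(x)^2dx=\pi\mu/(2\sinh\pi\mu)$ we get $\|e^te_\mu\|^2=\mu^2/(\pi\kappa^2)$. So $e^tZ(\Lambda)e^t$ is of trace class, with trace
\begin{equation}\label{KL}
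\frac1{\pi\kappa^2}\int_0^\infty\mu^2f'(\mu^2)\,d\mu
=\frac1{2\pi z}\int_0^\infty f(\mu^2)\,d\mu=\frac{\alpha_*(q)+p/2}{z}.
\end{equation}
Here we used $\int_0^\infty\log\bigl((\mu^2+1)/|\mu^2-\mu_j^2|\bigr)d\mu=\pi$.

It remains to compute the trace of $(H-z)^{-1}-(H'-z)^{-1}$. This operator is of trace class and acts in the first $p$ channels. Let $Y=\diag K_{i\mu_j}(\kappa e^t)$, and let $\Xi$ be the solution of $\Xi''=(A^c-ze^{2t})\Xi$ which is exponentially close to $\Xi_0$ as $t\to-\infty$. The Wronskian $\mathcal W=(\Xi')^TY-\Xi^TY'$ does not depend on $t$, and letting $t\to-\infty$ gives $\det\mathcal W=\Phi(\log(-z))$. The diagonal of the kernel of $(H^c-z)^{-1}$ is $e^{2t}Y\mathcal W^{-1}\Xi^T$. With $\dot Y=\partial_zY=Y'/(2z)$,
\[
e^{2t}\,\Xi^TY=\partial_t\bigl((\Xi')^T\dot Y-\Xi^T\dot Y'\bigr).
\]
The expression in parentheses tends to $\partial_z\mathcal W$ as $t\to-\infty$. At the other end write $\Xi=\diag(I_{i\mu_j}(\kappa e^t))\,\mathcal W^T+YC$ with a constant matrix $C$, and use
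\[
x^2I_\nu'(x)K_\nu'(x)-(x^2+\nu^2)I_\nu(x)K_\nu(x)=-x+O(1/x)\quad(x\to\infty).
\]
We obtain, as $t_1\to\infty$,
\[
\int_{-\infty}^{t_1}e^{2t}\tr(Y\mathcal W^{-1}\Xi^T)\,dt=-\frac{p\kappa e^{t_1}}{2z}-\partial_z\log\det\mathcal W+o(1).
\]
For $\nu=1$ the above Bessel expression tends to $-1$ as $x\to0$. So the same computation for $H'$ gives
\[
p\int_{-\infty}^{t_1}e^{2t}(I_1K_1)(\kappa e^t)\,dt=\frac{p(1-\kappa e^{t_1})}{2z}+o(1).
\]
The difference tends to $-p/(2z)-\partial_z\log\det\mathcal W$. Adding \eqref{KL} proves \eqref{conetrace}.

\medskip\noindent{\bf Step 3: zero eigenvalue and resonances.}
The last term of \eqref{split} is $-\partial_z\log\det(1-F^h\tR_h(z))$. Up to a factor independent of $z$, this determinant is that of the symmetric matrix
\[
M^h_{ij}(z)=\jb{F^hu_i^h,\;u_j^h-\tR_h(z)F^hu_j^h},
\]
where $(u_i^h)$ is the basis of Lemma \ref{basis}. Put $g_i^h=-[\Delta,\chi]u_i^h-z\chi u_i^h$. Then $(\tP^h-z)\chi u_i^h=F^hu_i^h+g_i^h$, so $\tR_hF^hu_i^h=\chi u_i^h-\tR_hg_i^h$. Using this twice, we find
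\[
M^h_{ij}=\jb{g_i^h,\;\chi u_j^h-\tR_hg_j^h}.
\]
The $g_i^h$ are bounded in $L^2$ and supported in $B_2$. We evaluate the limit at points $z_h\to z$ as in Proposition \ref{lap}.

If $u_i^h$ is of type (b), its mass in $B_2$ concentrates at the origin. Hence $g_i^h=-z\chi u_i^h+o(1)$ in $L^2$, and $g_i^h\to0$ in $\X_\delta^*$ and weakly in $L^2$. By \eqref{unif} and Lemma \ref{basis}, $M^h_{ij}\to-z\delta_{ij}$ for every $j$.

Let both $u_i^h$ and $u_j^h$ be of type (a), and let $\nu$ be the order belonging to $i$. Then $g_i^h\to(\Lc-z)\chi\phi_i$ in $L^2$, and this limit lies in the channel of $\varphi_i$. By Proposition \ref{lap}, any limit point of $\chi u_j^h-\tR_hg_j^h$ solves $(\Lc-z)u=0$, is outgoing or square integrable, and differs from $\chi\phi_j$ by an element of $\X_\delta$. Its component along $\varphi_i$ is therefore a multiple of $K_\nu(\kappa e^t)\varphi_i$. Since $\delta<\nu$, the multiple is fixed by the behaviour at $t=-\infty$, and the component equals $\delta_{ij}k(t)\varphi_i$ with
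\[
k(t)=\frac{2(\kappa/2)^\nu}{\Gamma(\nu)}K_\nu(\kappa e^t)
=e^{-\nu t}-d_\nu(-z)^\nu e^{\nu t}+O(e^{(2-\nu)t}),\qquad
d_\nu=\frac{\Gamma(1-\nu)}{4^\nu\Gamma(1+\nu)} .
\]
Green's formula now gives
\[
M^h_{ij}\to\delta_{ij}\|\varphi_i\|^2\lim_{t\to-\infty}\bigl(k\,(e^{-\nu t})'-k'e^{-\nu t}\bigr)
=2\nu d_\nu\|\varphi_i\|^2(-z)^\nu\delta_{ij}.
\]

Consequently $\det M^h(z)\to c(-z)^{J(P)}$ with $c>0$, uniformly on $\mathcal K\setminus(0,\infty)$ for every $\mathcal K$ as in Proposition \ref{lap}. So the last term of \eqref{split} tends to $-J(P)/z$, both locally uniformly on $\Omega$ and after integration over the segment.
\end{proof}

\section{Proof of Levinson's theorem}

Let $g(s)=w(s)-\mathbf 1_{s>0}=-\pi^{-1}\arctan(\pi/s)$. This function is odd, and $|g|$ decreases on $(0,\infty)$ with $|g(s)|\le1/|s|$. Suppose that points $s_k$ satisfy $|\#\{s_k\in I\}-\bar\mu|I||\le C_0$ for all intervals $I\subset[-L',L']$. Writing $|g|$ on $(L,L']$ as an integral of indicator functions of intervals, we get
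\begin{equation}\label{tail}
\Bigl|\sum_{L<|s_k|\le L'}g(s_k)\Bigr|\le\frac{2C_0}{L}.
\end{equation}
We also need the following counting law. It is known (see Hassell and Marshall \cite{HM}), and we recall the argument under our hypotheses.

\begin{lemma}\label{counting}
If $v=qr^{-2}+O(r^{-\rho_0})$ with $\rho_0>2$, then $\#\{j:E_j<-E\}=\bar\mu\log(1/E)+O(1)$ for $0<E\le1$.
\end{lemma}

\begin{proof}
Use Dirichlet--Neumann bracketing on a large sphere. The ball contributes $O(1)$. In the exterior, the form of $P+E$ lies between the direct sums of the forms of
\[
-\partial_t^2+\nu_j^2\pm Ce^{(2-\rho_0)t}+Ee^{2t}.
\]
Channels with $\nu_j>0$ contribute nothing. Those with $\nu_j=0$ contribute $O(1)$, by Bargmann's bound. If $\mu_j>0$, the Pr\"ufer angle $\arctan(\mu_j\psi/\psi')$ of a solution has derivative $\mu_j+O(e^{(2-\rho_0)t}+Ee^{2t})$. So the solution has $\frac{\mu_j}{2\pi}\log(1/E)+O(1)$ zeros before the point where $Ee^{2t}=\mu_j^2+1$, and at most one after it. The oscillation theorem concludes the proof.
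\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
It suffices to prove \eqref{main} along a subsequence of any given sequence $\lambda=h^2\to0$. Take the subsequence of Theorem \ref{limit}, and put $s_j^h=\log(|E_j|/h^2)$. The poles of $h^2\tau_*(h^2z)$ are the points $E_j/h^2$, with residues equal to minus the multiplicities. By the residue theorem, the $s_j^h$ converge locally, with multiplicity, to the zeros $s_k$ of $\Phi$.

\smallskip\noindent\emph{Case 1: $n\ge3$.} Fix $s_*\in(-1,1)$ with $\Phi(s_*)\ne0$, and apply \eqref{rep} with $\lambda'=h^2e^{s_*}$. After rescaling, $s=\log(-z)$ runs from $s_*$ to $-i\pi$ in the lower half-plane. Along this path the increment of $-\pi^{-1}\arg(s_k-s)$ is $w(s_k)-\mathbf 1_{s_k>s_*}$. Theorem \ref{limit} and Lemma \ref{Phi} give
\begin{equation}\label{final}
\begin{split}
\eta(h^2)-\ell(h^2)={}&J(P)-\alpha(q)+\#\{j:s_j^h>s_*\}\\
&+\lim_{R\to\infty}\sum_{|s_k|<R}\bigl(w(s_k)-\mathbf 1_{s_k>s_*}\bigr)+o(1).
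\end{split}
\end{equation}

\smallskip\noindent\emph{Case 2: $n=2$.} We show that \eqref{final} still holds. Let $\tau_*^0$ be the function $\tau_*$ for $v=0$. It has no poles, and $h^2\tau_*^0(h^2z)$ does not depend on $h$. So $\tau_*^0(z)=\alpha_*(0)/z$, by Theorem \ref{limit} and Lemma \ref{Phi}.

For $z<0$ the operator $G-G_*$ is nonnegative, acts on radial functions, and its kernel has integrable diagonal. It is thus of trace class, and
\begin{gather*}
\tau-\tau_*+\tau_*^0=\Tr(GvG-G_*vG_*)=\partial_z\mathcal I,\\
\mathcal I(z)=\int_0^\infty\bar v(r)\,(I_0K_0-I_1K_1)(\kappa r)\,r\,dr,
\end{gather*}
where $\bar v$ is the angular mean of $v$. The identity extends analytically, and $\mathcal I$ is real for $z<0$. One has $\int_0^\infty(J_0(x)^2-\mathbf 1_{x<2e^{-\gamma_E}})\,dx/x=0$ and $\int_0^\infty J_1(x)^2\,dx/x=1/2$. Dominated convergence then gives
\[
\frac1\pi\im\mathcal I(\lambda+i0)=\frac12\int_0^\infty\bar v(r)(J_0^2-J_1^2)(\sqrt\lambda\,r)\,r\,dr=\ell(\lambda)-\frac{\bar q}4+o(1).
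\]
Next, $1+Q(A_*+\mu^2)^{-1}=(1+X_1)(1+X_2)$ with $X_1=q(A_0+\mu^2)^{-1}$ and $X_2=-\pi_0(1+\mu^2)^{-1}$. Its regularized determinant is ${\det}_2(1+X_1)\,{\det}_2(1+X_2)\,e^{-\Tr X_1X_2}$, and $-\Tr X_1X_2=\bar q\,(\mu^{-2}-(1+\mu^2)^{-1})$. Hence $\alpha_*(q)-\alpha_*(0)=\alpha(q)-\bar q/4$. The two terms $\bar q/4$ cancel in \eqref{rep}, and \eqref{final} follows.

\smallskip\noindent\emph{End of the proof.} By definition,
\[
\N_L(h^2)=\#\{j:s_j^h>s_*\}+\sum_{|s_j^h|\le L}\bigl(w(s_j^h)-\mathbf 1_{s_j^h>s_*}\bigr).
\]
As $h\to0$, the last sum approaches the same sum over the $s_k$, except possibly for terms coming from zeros at $\pm L$. By \eqref{zeros} there are at most $4p$ of these, each of modulus at most $1/L$. By \eqref{zeros} and \eqref{tail}, the zeros with $|s_k|>L$ contribute at most $4p/L$ to \eqref{final}. This proves \eqref{main}.

If $\N_-<\infty$, then $\N_L(\lambda)-\N(\lambda)\to0$. If $\rho_0>2$, then $\N(\lambda)=\N_{L'}(\lambda)+o(1)$ with $L'=\log(1/\lambda)$, because only finitely many $E_j$ lie below $-1$. Lemma \ref{counting} and \eqref{tail} give $|\N_{L'}(\lambda)-\N_L(\lambda)|\le C/L$ for small $\lambda$. In both cases \eqref{main2} follows on letting $L\to\infty$.
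\end{proof}

\begin{theorem}\label{pairs}
Let $v$ and $v_0$ satisfy \eqref{H} with the same $q$, and let $v-v_0\in\ell^1(L^2)$. The spectral shift function of $P=-\Delta+v$ and $P_0=-\Delta+v_0$ satisfies, for $L\ge1$,
\[
\limsup_{\lambda\downarrow0}\bigl|\xi(\lambda)-\N_L(\lambda;P)+\N_L(\lambda;P_0)-J(P)+J(P_0)\bigr|\le\frac{16p}L .
\]
If each of the two operators satisfies one of the conditions for \eqref{main2}, then
\[
\lim_{\lambda\downarrow0}\bigl(\xi(\lambda)-\N(\lambda;P)+\N(\lambda;P_0)\bigr)=J(P)-J(P_0).
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thB} to both operators and use Proposition \ref{xieta}. The constant $\alpha(q)$ cancels. For $n=2$ the difference of the two functions $\ell$ tends to $b=\frac1{4\pi}\int(v-v_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Integrating the first expansion in \eqref{robert} gives, as $\lambda\to\infty$,
\[
\xi(\lambda)=\sum_{j<n/2}\frac{c_j}{n/2-j}\lambda^{\frac n2-j}+c_{n/2}\log\lambda+C_\infty+o(1),
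\]
with $c_{n/2}=0$ for odd $n$. By \eqref{ssf}, the trace in \eqref{robert} equals $-\int_0^\infty f'(s)\xi(Rs)\,ds$ for large $R$. Comparing the two expansions, as in \cite{JNW}, we find $c_{n/2}=0$ and $C_\infty=\beta_{n/2}$. Therefore
\[
\int_\lambda^\infty\xi'_{\rm reg}(s)\,ds=\beta_{n/2}-\xi(\lambda)+o(1)\qquad(\lambda\downarrow0),
\]
and (b) follows from Theorem \ref{pairs}.

Let $A\ge0$. Then $\bar\mu=0$, so $\N_-<\infty$ by Lemma \ref{counting}. By \eqref{model}, $P_0\ge0$. If $u$ is a real solution of $P_0u=0$ of positive order, with profile $\psi$, then for large $R$
\[
\|\nabla(\zeta_1u)\|^2+\|\partial_t(\zeta_2\chi_R\psi)\|^2\le\jb{P_0\chi_Ru,\chi_Ru}=\int|\nabla\chi_R|^2u^2\,dx\longrightarrow0 .
\]
Hence $u=0$. Thus $J(P_0)=0$ and $\N(\lambda;P_0)=0$, and (a) follows from (b).
\end{proof}

We finish by showing that the hypotheses cannot be relaxed.

\begin{prop}\label{sharp}
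Let $n\ge2$.

\textup{(a)} If $P=P_0+\jb x^{-n}$, with $P_0$ as in \eqref{model}, then $e^{-P}-e^{-P_0}$ is not of trace class.

\textup{(b)} For every $\varepsilon>0$ there are a constant $q$ with $A>0$ and smooth potentials $v,v_0$ such that $|r^2v-q|\le\varepsilon$ for $r\ge1$, $v-v_0\in C_0^\infty$ and $P,P_0\ge0$, but $\xi$ has no limit at $0+$.

\textup{(c)} There is a potential satisfying \eqref{H} for which \eqref{main2} fails.
\end{prop}

\begin{proof}
(a) By the Feynman--Kac formula, the continuous kernel of $e^{-P_0}-e^{-P}$ is at least $c\jb x^{-n}$ on the diagonal. This is not integrable.

(b) Fix distinct $\nu,\nu'\in(0,1)$. Let $\omega(t)$ be smooth, with values between $\nu$ and $\nu'$ and with $|\omega'|\le|\nu-\nu'|$. Let $u>0$ be a smooth radial function with profile $\exp(-\int_0^t\omega)$ for $t\ge0$. Put $v=\Delta u/u$ and $v_0=v+\chi^2$. For $r\ge1$ we have $r^2v=\omega^2-\omega'-(n-2)^2/4$. This is within $\varepsilon$ of $q=\nu^2-(n-2)^2/4$ if $\nu'$ is close to $\nu$.

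For real $f$ of compact support, $\jb{Pf,f}=\int u^2|\nabla(f/u)|^2$, so $P_0\ge P\ge0$. Taking for $f$ the product of $\chi_R$ with a solution of positive order, we see that such a solution is a multiple of $u$ in the case of $P$, and is zero in the case of $P_0$. If $\omega$ is eventually constant, it follows that $J(P)=\omega(\infty)$ and $J(P_0)=0$. By Theorem \ref{pairs} and Proposition \ref{xieta}, the function $d(\lambda)=\eta(\lambda)-\eta_0(\lambda)-b(0+)$ then tends to $\omega(\infty)$.

We construct eventually constant functions $\omega_k$, with $\omega_k(\infty)$ alternately $\nu$ and $\nu'$, and numbers $0<\lambda_k<1/k$, such that the function $d$ belonging to $\omega_k$ satisfies
\[
|d(\lambda_j)-\omega_j(\infty)|<1/j\qquad(j\le k).
\]
We keep $u$ fixed in $B_1$. By the continuity of $\eta$ in $v$ noted in Section 2, these inequalities persist for $\omega_{k+1}$ if it agrees with $\omega_k$ on $[0,t_k]$ with $t_k\ge k$ large enough. We then choose $\lambda_{k+1}$ small. For $\omega=\lim\omega_k$ all the inequalities hold with $\le$. By Proposition \ref{xieta}, both $\nu$ and $\nu'$ are limit points of $\xi$ at $0+$.

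(c) Let $t_1=0$ and $t_k=e^{k^3}$ for $k\ge2$, and let $\mu(t)=\frac14+\frac1{4k}$ on $[t_k,t_{k+1})$. Put $v=0$ in $B_1$ and $v=-\bigl((n-2)^2/4+\mu(t)^2\bigr)r^{-2}$ outside. Then \eqref{H} holds, and only the radial channel oscillates. Since $\mu$ is monotone and bounded away from $0$, the jumps of the Pr\"ufer angle $\arctan(\mu\psi/\psi')$ have bounded sum. The proof of Lemma \ref{counting} therefore gives $\#\{E_j<-e^{-2t}\}=\pi^{-1}\int_0^t\mu+O(1)$. At $\lambda=e^{-2t_k}$, summation by parts yields
\[
\N(\lambda)-\N_1(\lambda)=\frac1{2\pi}\int_1^{2t_k}g(s)\bigl(\mu(t_k-\tfrac s2)-\mu(t_k+\tfrac s2)\bigr)ds+O(1)\le-\frac{c\log t_k}{k^2}+O(1).
\]
This tends to $-\infty$, whereas $\eta-\ell-\N_1$ is bounded near $0$ by \eqref{main}.
\end{proof}

\end{document}
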